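\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbf F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\title[Almost all finite groups: a short proof]{A short proof that almost all finite groups are $2$-groups of class two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Su and Xia, and independently Li and Qiao, recently showed that almost all finite groups are $2$-groups of nilpotency class two. We give a short proof with the optimal exponent in the error term: for $2^m\leq x<2^{m+1}$, the groups of order at most $x$ that fail to have order $2^m$ and class two form a proportion $2^{-2m^2/9+O(m)}$. The main step combines Sims's presentations with a theorem of Thompson, which supplies a large subgroup of class at most two in every finite $2$-group. The only deep result quoted is Pyber's bound for the number of groups with prescribed Sylow subgroups.
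\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

What do most finite groups look like?
To make the question precise, we identify isomorphic groups, and write $f(n)$ for the number of groups of order $n$ and $F(x)$ for the number of groups of order at most $x$.

Higman~\cite{Higman} and Sims~\cite{Sims} proved that $\log_pf(p^m)\sim2m^3/27$ for every prime $p$, and Pyber~\cite{Pyber} extended the upper bound to arbitrary orders.
These results suggested that $2$-groups should account for almost all of $F(x)$; see \cite{Mann} and \cite[Chapter~22]{BNV} for questions of this kind.
This was confirmed in 2026 by Su and Xia~\cite{SX} and, independently, by Li and Qiao~\cite{LQ}.
The purpose of this paper is to give a short proof of the following result, which is \cite[Theorem~1.1]{SX} with an explicit range for the constant $c$.

\begin{theorem}\label{thm:main}
Fix $0<c<2/9$.
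As $m\to\infty$, we have
\[
F(x)=f(2^m)\bigl(1+O(2^{-cm^2})\bigr)
\]
uniformly for $2^m\leq x<2^{m+1}$.
In the same range, the groups of order $2^m$ and nilpotency class two form a proportion $1-O(2^{-cm^2})$ of the groups of order at most $x$.
\end{theorem}

We deduce Theorem~\ref{thm:main} from a more precise count.
For a finite group $G$, let $G^2$ be the subgroup generated by the squares; if $G$ is a $2$-group, this is its Frattini subgroup.
Following~\cite{SX}, we call a finite $2$-group $G$ a \emph{root} if $G^2$ is central and elementary abelian.
Since $G'\leq G^2$, a root has class at most two.
Let $R(m)$ be the number of roots of order $2^m$, and let
\[
\lambda(m)=\frac{2m^3}{27}-\frac{4m^2}{9}.
\]

\begin{theorem}\label{thm:count}
As $m\to\infty$,
\[
R(m)=2^{\lambda(m)+O(m)}\quad\text{and}\quad
F(2^{m+1}-1)-R(m)=2^{\lambda(m-1)+O(m)}.
\]
\end{theorem}

As $\lambda(m)-\lambda(m-1)=2m^2/9+O(m)$, the groups of order $2^{m-1}$ show that Theorem~\ref{thm:main} fails for every $c>2/9$.

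The gap between $\lambda(m-1)$ and $\lambda(m)$ is only quadratic, so a direct count of the exceptions must control every constant in front of $m^2$.
We avoid this by first determining the structure of a typical group only up to bounded index, for which any error $O(m^2)$ in the exponent is acceptable.
Define the \emph{defect} of a finite $2$-group $P$ to be the least $k$ for which $P$ has a normal subgroup $A$ of class at most two with
\begin{equation}\label{eq:defect}
|P:A|\leq|P^2:A'|=2^k.
\end{equation}
Such a subgroup always exists, by an argument of Thompson~\cite{Thompson}.
The following estimate is the core of the paper.

\begin{theorem}\label{thm:defect}
There is an absolute constant $c_0>0$ such that, for all $n$ and $k$, the number of groups of order $2^n$ and defect $k$ is at most
\[
2^{\frac{2}{27}n^3-c_0kn^2+O(n^2)},
\]
where the implied constant is absolute.
\end{theorem}

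The reason is that $A$ restricts a presentation of $P$ in two ways at once.
Commutators of generators lying in $A$ are confined to $A'$, and commutators of these generators with elements of $A'$ are trivial.
Summing over $k$ already gives $f(2^n)\leq2^{2n^3/27+O(n^2)}$, the case $p=2$ of a conjecture of Sims \cite[Question~22.3]{BNV} that was settled in \cite{LQ,SX}.

The proof in \cite{SX} follows central extensions one step at a time.
It uses a spectral sequence, the classification of pairs of alternating forms, moments of automorphism groups, and a bound on class numbers of linear groups.
The proof in \cite{LQ} refines Sims's method through graded Lie brackets and incidence and Fourier estimates, and it quotes the enumeration of roots by Bl\"aser, Li, Qiao and Rogovskyy~\cite{BLQR}.
None of these tools is needed here.
Beyond textbook facts, we quote only the theorem of Pyber stated in Subsection~\ref{subsec:reduction}, on which both earlier proofs also rely.
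Both papers contain results for odd primes as well, and \cite{SX} gives an asymptotic formula for $f(p^m)$; we do not reprove these.

Several ingredients are known, and we prove them in the form required.
The lower bound for $R(m)$ is Higman's, and sharper forms of the orbit count in Corollary~\ref{cor:orbits} appear in \cite{BLQR,SX}.
Lemma~\ref{lem:thompson} is Thompson's theorem adapted to normal subgroups; see \cite{ES,GK} for accounts of it.
Its use here was suggested by the Jacobi constraint in \cite[Section~4]{SX}.
Lemmas~\ref{lem:presentation}--\ref{lem:sims-count} are a streamlined version, for $p=2$, of Sims's method \cite{Sims}, \cite[Chapter~5]{BNV}.
The reduction to a normal $2$-subgroup of bounded index through Pyber's theorem follows \cite{SX}.
The new steps are the count by defect in Lemma~\ref{lem:defect-count} and the passage from bounded index to the final estimate in Section~\ref{sec:enumeration}.

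Section~\ref{sec:roots} describes roots by quadratic maps and shows that most of these maps have few symmetries.
Section~\ref{sec:defect} proves Theorem~\ref{thm:defect}, and Section~\ref{sec:enumeration} proves Theorems~\ref{thm:count} and~\ref{thm:main}.

\section*{AI Declaration}

The arguments and the text of this paper were produced by an AI system.
They have not been refereed or formally verified.

\section{Roots and quadratic maps}\label{sec:roots}

Vector spaces are over $\F_2$, logarithms have base two, and implied constants are absolute unless we say otherwise.
We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and we put
\[
D_d=\frac{d(d+1)}2,\quad\Lambda(d,s)=sD_d-d^2-s^2.
\]

\subsection{The lower bound}\label{subsec:lower}

Let $V$ and $W$ have dimensions $d$ and $s$.
A map $q:V\to W$ is \emph{quadratic} if $\beta(u,v)=q(u+v)+q(u)+q(v)$ is bilinear.
For any basis $v_1,\ldots,v_d$ of $V$, we then have
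\[
q\Bigl(\sum_it_iv_i\Bigr)=\sum_it_iq(v_i)+\sum_{i<j}t_it_j\beta(v_i,v_j).
\]
The $D_d$ \emph{coefficients} $q(v_i)$ and $\beta(v_i,v_j)$ may be chosen freely in $W$, so there are $2^{sD_d}$ quadratic maps.
The group $\Gamma=\GL(V)\times\GL(W)$ acts on them by $(g,h)\cdot q=hqg^{-1}$.
Since $\prod_{i\geq1}(1-2^{-i})>1/4$, we have $2^{d^2+s^2-4}\leq|\Gamma|\leq2^{d^2+s^2}$.

In a central extension of $V$ by $W$, squaring induces a quadratic map $q:V\to W$, and commutation induces $\beta$.
The map $q$ determines the extension, because it gives the squares and commutators of lifts of a basis.
Every $q$ occurs: choose a bilinear map $\gamma$ with $\gamma(v,v)=q(v)$, and give $V\times W$ the product $(u,a)(v,b)=(u+v,a+b+\gamma(u,v))$.
In particular, a root $N$ is determined by its quadratic map $N/N^2\to N^2$.
We say that $N$ has \emph{type} $(d,s)$ if $|N:N^2|=2^d$ and $|N^2|=2^s$.

\begin{lemma}\label{lem:lower}
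We have $\Lambda(d,s)\leq\lambda(d+s)+2(d+s)$ for all $d,s\geq0$, and $R(m)\geq2^{\lambda(m)-O(m)}$.
\end{lemma}
\begin{proof}
Put $n=d+s$ and $d=2n/3+y$.
Expanding gives
\begin{equation}\label{eq:expansion}
\Lambda(d,s)=\lambda(n)-\frac{(n+y)y^2}2-\frac{5ny}6-\frac{5y^2}2.
\end{equation}
As $n+y\geq n/3$, this is at most $\lambda(n)+n(5|y|-y^2)/6\leq\lambda(n)+2n$.

Now take $d=\lfloor2m/3\rfloor$ and $s=m-d$, with $m$ large enough that $s\leq D_d$.
The coefficients of $q$ span $W$ for a proportion $\prod_{i=0}^{s-1}(1-2^{i-D_d})>1/4$ of all quadratic maps.
Each such $q$ gives a root $N$ of order $2^m$ with $N^2=W$, and isomorphic roots come from the same $\Gamma$-orbit.
Hence $R(m)\geq2^{\Lambda(d,s)-2}$, and \eqref{eq:expansion} applies with $|y|<1$.
\end{proof}

\subsection{Rigid quadratic maps}\label{subsec:rigid}

Call a quadratic map \emph{$K$-rigid} if every $(g,h)$ in its stabilizer in $\Gamma$ satisfies $\rank(g-1)\leq K$ and $\rank(h-1)\leq K$.
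A root is \emph{$K$-rigid} if its quadratic map is.

\begin{lemma}\label{lem:rigid}
For every positive integer $C$ there is $K$ with the following property.
If $m$ is sufficiently large in terms of $C$, and $m/5\leq d,s\leq m$, then at most $2^{sD_d-Cm^2}$ quadratic maps $V\to W$ are not $K$-rigid.
\end{lemma}
\begin{proof}
Let $j=100(C+2)$ and $K=2j$, and take $m$ so large that $d-2j\geq m/10$.
Since $|\Gamma|\leq2^{2m^2}$, it suffices to show that a pair $(g,h)$ violating one of the rank conditions fixes at most a proportion $2^{-jm^2/100}$ of the quadratic maps.

Suppose first that $\rank(g-1)>2j$.
We choose $u_1,\ldots,u_j$ successively so that $u_1,gu_1,\ldots,u_j,gu_j$ are linearly independent.
If the vectors chosen so far and their images span $S$, then the next vector must avoid three subspaces: $S$, $g^{-1}S$, and the preimage of $S$ under $g-1$.
The first two have codimension at least two, and the third is proper because $\dim S<\rank(g-1)$.
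They therefore do not cover $V$.
Extend the $2j$ vectors to a basis by $y_1,\ldots,y_{d-2j}$.
If $(g,h)$ fixes $q$, then
\[
\beta(gu_i,y_l)=h\beta(u_i,g^{-1}y_l).
\]
The right side depends only on coefficients involving $u_i$.
Thus the $j(d-2j)$ coefficients on the left are determined by the remaining ones, and the proportion of fixed maps is at most $2^{-j(d-2j)s}\leq2^{-jm^2/50}$.

Suppose next that $\rank(g-1)\leq2j<\rank(h-1)$.
A fixed $q$ maps $\ker(g-1)$ into $\ker(h-1)$.
In a suitable basis, at least $D_{d-2j}$ coefficients are then confined to a subspace of codimension greater than $2j$.
The proportion of fixed maps is at most $2^{-j(d-2j)^2}\leq2^{-jm^2/100}$.
\end{proof}

\begin{corollary}\label{cor:orbits}
If $m/5\leq d,s\leq m$, then $\Gamma$ has at most $2^{\Lambda(d,s)+O(m)}$ orbits on the quadratic maps $V\to W$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:rigid} with $C=2$.
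At most $2^{\Lambda(d,s)}$ maps are not $K$-rigid.
A $d\times d$ matrix of rank at most $K$ is the product of a $d\times K$ and a $K\times d$ matrix, so there are at most $2^{2Kd}$ of them.
Hence the stabilizer of a $K$-rigid map has order at most $2^{2K(d+s)}$, and its orbit has size at least $2^{d^2+s^2-O(m)}$.
\end{proof}

\section{Counting \texorpdfstring{$2$}{2}-groups by defect}\label{sec:defect}

In this section $P$ is a group of order $2^n$, and
\[
\Phi=P^2,\quad|P:\Phi|=2^d,\quad|\Phi|=2^z,\quad n=d+z.
\]

\subsection{Large subgroups of class two}\label{subsec:thompson}

We first check that the defect is well defined, and then record what bounded defect implies.

\begin{lemma}\label{lem:thompson}
The group $P$ has a normal subgroup $A$ of class at most two with $|P:A|\leq|\Phi:A'|$.
\end{lemma}
\begin{proof}
Among the normal subgroups $A$ of $P$ for which $|A:A'|$ is largest, choose one of least order.
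Then $|A:A'|\geq|P:P'|\geq|P:\Phi|$, which is the required inequality.

Suppose that $[A',A]\ne1$, and choose $M\trianglelefteq P$ of index two in $[A',A]$.
Commutation gives a nontrivial bimultiplicative map
\[
A'\times A\longrightarrow[A',A]/M.
\]
Let $D\leq A'$ and $B\leq A$ be its two kernels.
Then $B\trianglelefteq P$, and $|A:B|=|A':D|>1$ because the target has order two.
Both $[[A,B],B]$ and $[[B,A],B]$ lie in $[A',B]\leq M$, so the three subgroup lemma gives $[B',A]\leq M$.
Thus $B'\leq D$, and $|B:B'|\geq|B|/|D|=|A:A'|$.
This contradicts the choice of $A$.
\end{proof}

\begin{lemma}\label{lem:root-subgroup}
If $P$ has defect $k$, then some subgroup of $P$ is a root and has index bounded in terms of $k$.
\end{lemma}
\begin{proof}
Take $A$ as in \eqref{eq:defect}.
The homomorphism $a\mapsto a^2A'$ from $A$ to $\Phi/A'$ has a kernel $A_1$ of index at most $2^k$.
The bimultiplicative map $[a,b]^2=[a^2,b]=[a,b^2]$ on $A\times A$ is trivial whenever $a$ or $b$ lies in $A_1$.
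It therefore has at most $4^k$ values, each of order dividing $2^k$.
These values generate the abelian group $(A')^2$, whose order is thus bounded in terms of $k$.

For $a,b\in A_1$ we have $(ab)^4=a^4b^4[b,a]^6=a^4b^4$, so $a\mapsto a^4$ is a homomorphism $A_1\to(A')^2$.
In its kernel every square is central and has order at most two.
This kernel is the required root.
\end{proof}

\subsection{A restricted presentation}\label{subsec:presentation}

A \emph{frame} of $P$ consists of lifts $x_1,\ldots,x_d$ of a basis of $P/\Phi$, together with elements $w_1,\ldots,w_z$ of $\Phi$ such that each $\Phi_l=\langle w_l,\ldots,w_z\rangle$ is normal in $P$ and has order $2^{z+1-l}$.
Put $\Phi_{z+1}=1$.
Every element of $\Phi$ has a unique expression $w_1^{e_1}\cdots w_z^{e_z}$ with $e_l\in\{0,1\}$, and we call the $e_l$ its \emph{coordinates}.
The elements $w_l^2$ and $[w_l,x_i]$ lie in $\Phi_{l+1}$, so their first $l$ coordinates vanish.

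\begin{lemma}\label{lem:presentation}
Let $0\leq\sigma\leq d$ and $0\leq\tau\leq\min(\sigma,z)$.
Suppose that a frame satisfies $\Phi\leq\langle x_1,\ldots,x_\sigma\rangle$, and $w_l=x_l^2$ for all $l\leq\tau$.
Then $P$ is determined up to isomorphism by $d,z,\sigma,\tau$ and the coordinates of the following elements:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{item:squares} the squares $x_i^2$ and $w_l^2$;
\item\label{item:top} the commutators $[x_i,x_j]$ with $i<j$;
\item\label{item:action} the commutators $[w_l,x_i]$ with $i\leq l\leq\tau$, and those with $l>\tau$ and $i\leq\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P^*$ be a second group with such a frame and with the same data.
We show by induction on $z$ that some isomorphism $P\to P^*$ matches the frames.
This is clear for $z=0$.
Let $z\geq1$, and work in $P\times P^*$ with
\[
\tilde x_i=(x_i,x_i^*),\quad\tilde w_l=(w_l,w_l^*),\quad
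\Delta_l=\langle\tilde w_l,\ldots,\tilde w_z\rangle,\quad\Delta_{z+1}=1.
\]
Since the data agree, $\tilde x_i^2$ and $[\tilde x_i,\tilde x_j]$ lie in $\Delta_1$, and $\tilde w_l^2$ lies in $\Delta_{l+1}$.
Likewise $[\tilde w_l,\tilde x_i]\in\Delta_{l+1}$ for every pair $(l,i)$ listed in~\ref{item:action}.

Let $H$ be generated by $\tilde x_1,\ldots,\tilde x_\sigma$ and the central subgroup $\Phi_z\times\Phi_z^*$.
The inductive hypothesis applies to $P/\Phi_z$ and $P^*/\Phi_z^*$, with $\min(\tau,z-1)$ in place of $\tau$.
Hence a word in $x_1,\ldots,x_\sigma$ that equals $w_l$ also represents $w_l^*$ modulo $\Phi_z^*$.
This shows that $\Delta_1\leq H$.

Each $\tilde w_l$ normalizes $\Delta_{l+1}$.
Indeed, if $l\leq\tau$, then $\tilde w_l=\tilde x_l^2$, and $\tilde x_l$ normalizes $\Delta_{l+1}$ by~\ref{item:action}.
If $l>\tau$, then all of $H$ normalizes $\Delta_{l+1}$ by~\ref{item:action}.
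Consequently $|\Delta_l:\Delta_{l+1}|\leq2$ for every $l$, and $|\Delta_1|\leq2^z$.

We next show, by induction on $i$, that $\tilde x_i$ normalizes $\Delta_1$.
We need $[\tilde x_i,\tilde w_l]\in\Delta_1$ for every $l$, and this is known for the pairs in~\ref{item:action}.
For any other pair, either $l<i$ and $\tilde w_l=\tilde x_l^2$, or $i>\sigma$ and $\tilde w_l\in H$.
In both cases $\tilde w_l$ is a product of central elements and elements $\tilde x_j$ with $j<i$.
Each factor $g$ normalizes $\Delta_1$ and satisfies $[\tilde x_i,g]\in\Delta_1$.
The identity $[x,gh]=[x,h][x,g]^h$ now gives $[\tilde x_i,\tilde w_l]\in\Delta_1$.

Thus $\Delta_1$ is normal in $\Delta=\langle\tilde x_1,\ldots,\tilde x_d,\Delta_1\rangle$, with elementary abelian quotient of order at most $2^d$.
So $|\Delta|\leq2^n$.
Since $\Delta$ projects onto both $P$ and $P^*$, it is the graph of the required isomorphism.
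\end{proof}

\subsection{The Sims rank}\label{subsec:sims}

Let $\Psi=\Phi^2[\Phi,P]$, $V=P/\Phi$ and $W=\Phi/\Psi$, and put $s=\dim W$.
The group $P/\Psi$ is a root, and the values of its quadratic map $q:V\to W$ span $W$.
The \emph{Sims rank} $\sigma$ of $P$ is the least dimension of a subspace $U\leq V$ with $\langle q(U)\rangle=W$.
Fix such a subspace $U$ of dimension $\sigma$.
We call $(d,z,\sigma)$ the \emph{parameters} of $P$.

\begin{lemma}\label{lem:sims-rank}
The following assertions hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item\label{item:generate} Lifts of any basis of $U$ generate a subgroup containing $\Phi$.
\item\label{item:small} Every subspace $S\leq V$ satisfies $\dim\langle q(S)\rangle\leq s-\sigma+\dim S$.
\item\label{item:independent} Some basis of $U$ has linearly independent images under $q$. In particular, $\sigma\leq\min(d,z)$.
\end{enumerate}
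\end{lemma}
\begin{proof}
Let $H\trianglelefteq P$ be the preimage of $U$, so that $H^2\Psi=\Phi$.
If $H^2<\Phi$, then $H^2$ lies in some $M\trianglelefteq P$ of index two in $\Phi$.
But $M$ also contains $\Psi$, a contradiction.
Hence $H^2=\Phi$, and \ref{item:generate} follows from Burnside's basis theorem applied to $H$.

As long as $\langle q(S)\rangle\ne W$, we can adjoin to $S$ a vector $v\in U$ with $q(v)\notin\langle q(S)\rangle$.
This process ends after at most $s-\dim\langle q(S)\rangle$ steps, in a subspace of dimension at least $\sigma$.
This proves~\ref{item:small}.
Starting from $S=0$, the process ends at $U$ by minimality, and the adjoined vectors form a basis as in~\ref{item:independent}.
\end{proof}

\subsection{Two counts of presentations}\label{subsec:counts}

We say that a piece of data \emph{costs} at most $b$ if it has at most $2^b$ possible values, given the data recorded before it.
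The squares in Lemma~\ref{lem:presentation}\ref{item:squares} always cost at most $n^2$ in total.
Define
\[
\psi(d,z,\sigma)=\frac{(z-\sigma)(d^2+\sigma z)}2,\quad
\theta(d,z,\sigma)=\frac{(d-z)^2}2-\sigma z.
\]

\begin{lemma}\label{lem:sims-count}
At most $2^{\psi(d,z,\sigma)+O(n^{8/3})}$ groups have parameters $(d,z,\sigma)$.
\end{lemma}
\begin{proof}
Let $x_1,\ldots,x_\sigma$ lift a basis of $U$ as in Lemma~\ref{lem:sims-rank}\ref{item:independent}, and put $w_l=x_l^2$ for $l\leq\sigma$.
Complete these to a frame in which $w_1,\ldots,w_s$ lift a basis of $W$ and $\Phi_{s+1}=\Psi$.
We record $s$ and apply Lemma~\ref{lem:presentation} with $\tau=\sigma$.

For $l\leq\sigma$, the commutators $[w_l,x_i]$ lie in $\Psi\leq\Phi_{\sigma+1}$.
The commutators in~\ref{item:action} therefore cost at most
\[
\frac{\sigma(\sigma+1)}2(z-\sigma)+\sigma\sum_{l=\sigma+1}^z(z-l)
\leq\frac{\sigma z(z-\sigma)}2+n^2.
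\]

To treat~\ref{item:top}, let $b=\lceil n^{1/3}\rceil$ and divide $\{1,\ldots,d\}$ in a fixed way into at most $b$ blocks of size at most $\lceil n/b\rceil$.
For each pair of blocks, possibly equal, let $S\leq V$ be spanned by the images of the corresponding $x_i$, and record the subspace $\langle q(S)\rangle$ of $W\cong\F_2^s$.
These subspaces cost at most $b^2n^2$ in total.
If $i$ and $j$ belong to the two blocks, then the first $s$ coordinates of $[x_i,x_j]$ form a vector of $\langle q(S)\rangle$.
By Lemma~\ref{lem:sims-rank}\ref{item:small}, this commutator costs at most
\[
(s-\sigma+2\lceil n/b\rceil)+(z-s)=z-\sigma+O(n^{2/3}).
\]
The total cost of~\ref{item:top} is thus at most $d^2(z-\sigma)/2+O(n^{8/3})$, and adding the costs proves the lemma.
\end{proof}

The second count uses the subgroup $A$ in place of the blocks, and its error term is only quadratic.

\begin{lemma}\label{lem:defect-count}
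If $d\geq z$, then at most $2^{d^2z/2-k\theta(d,z,\sigma)+O(n^2)}$ groups have parameters $(d,z,\sigma)$ and defect $k$.
\end{lemma}
\begin{proof}
Take $A$ as in \eqref{eq:defect}, so that $k\leq z\leq d$.
Since $A'\trianglelefteq P$, we may choose the $w_l$ with $\Phi_{k+1}=A'$.
Choose a basis of $V$ that begins with a basis of $U$ and also contains a basis of $A\Phi/\Phi$.
Lift it to $x_1,\ldots,x_d$, taking the lift in $A$ whenever possible.
As $|P:A|\leq2^k$, at most $k$ of the $x_i$ lie outside $A$.
We record which ones do, at cost at most $d$, and apply Lemma~\ref{lem:presentation} with $\tau=0$; this is allowed by Lemma~\ref{lem:sims-rank}\ref{item:generate}.

If $x_i,x_j\in A$, then $[x_i,x_j]\in\Phi_{k+1}$.
Hence~\ref{item:top} costs at most
\[
z\binom d2-k\binom{d-k}2\leq\frac{d^2z}2-\frac{k(d-k)^2}2+n^2.
\]
In~\ref{item:action}, the commutators with $l\leq k$ cost at most $k\sigma z$.
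For $l>k$, the element $w_l$ is central in $A$, so $[w_l,x_i]=1$ unless $x_i\notin A$.
These commutators cost at most $k\sum_{l>k}(z-l)\leq k(z-k)^2/2$.
It remains to add the costs and to note that
\[
(d-k)^2-(z-k)^2=(d-z)(d+z-2k)\geq(d-z)^2.\qedhere
\]
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:defect}}]
Consider $\psi$ on the compact set of real triples with $d+z=1$ and $0\leq\sigma\leq\min(d,z)$.
If $d\leq z$, put $y=d+\sigma$.
Then $z-\sigma=1-y$ and
\[
\frac y2-(d^2+\sigma z)=(d-\sigma)\Bigl(\frac12-d\Bigr)\geq0,
\]
so $\psi\leq y(1-y)/4\leq1/16<2/27$.
If $d\geq z$, then
\[
\psi=\frac{d^2z-\sigma(d^2-z^2)-\sigma^2z}2\leq\frac{d^2z}2\leq\frac2{27}.
\]
Thus $\psi$ attains its maximum $2/27$ only at $(2/3,1/3,0)$, where $d>z$ and $\theta=1/18$.

By compactness and homogeneity, there is $\delta>0$ such that the parameters of every group of order $2^n$, with $n\geq1$, satisfy
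\[
\psi\leq\Bigl(\frac2{27}-\delta\Bigr)n^3,
\quad\text{or else}\quad d>z\ \text{ and }\ \theta>\frac{n^2}{20}.
\]
We may assume that $k\leq n$.
For a triple of the first kind, Lemma~\ref{lem:sims-count} bounds the logarithm of the number of groups by $2n^3/27-\delta kn^2/2+O(1)$.
For a triple of the second kind, Lemma~\ref{lem:defect-count} gives $2n^3/27-kn^2/20+O(n^2)$.
There are at most $(n+1)^2$ triples, so the theorem holds with $c_0=\min(\delta/2,1/20)$.
\end{proof}

\section{Enumeration of all finite groups}\label{sec:enumeration}

From now on $m$ is large.
A family of groups is \emph{negligible} if it has $O(2^{2m^3/27-m^2})$ members.
Since $\lambda(m-1)=2m^3/27-2m^2/3+O(m)$, such a family has $O(2^{\lambda(m-1)})$ members.

\subsection{Reduction to a rigid normal root}\label{subsec:reduction}

Let $\mu(n)$ be the largest exponent in the prime factorization of $n$.
Pyber's theorem \cite[p.~204]{Pyber} states that at most
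\begin{equation}\label{eq:pyber}
n^{75\mu(n)+16}
\end{equation}
groups of order $n$ have Sylow subgroups of prescribed isomorphism types; see also \cite[Chapter~16]{BNV}.
It depends on the classification of finite simple groups.
For odd $p$ we need only the elementary bound $f(p^b)\leq p^{b^3/6}$.
This holds because a power-commutator presentation along a chief series has $\binom b2+\binom b3\leq b^3/6$ free exponents.

\begin{proposition}\label{prop:reduction}
There are absolute constants $K$ and $L$ such that, apart from a negligible family, every group of order less than $2^{m+1}$ has a normal subgroup of index at most $L$ that is a $K$-rigid root of type $(d,s)$ with $d,s\geq m/4$.
\end{proposition}
\begin{proof}
Let $|G|=2^ar<2^{m+1}$ with $r$ odd, and let $k$ be the defect of a Sylow $2$-subgroup $P$ of $G$.
Put $j=m+1-a$, so that $r<2^j$.
If $r=\prod_pp^{b_p}$, then the logarithm of the number of choices for the odd Sylow subgroups is at most
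\[
\sum_p\frac{(b_p\log p)^3}{6(\log p)^2}\leq\frac{j^3}{6(\log3)^2}\leq\frac{j^3}{15}.
\]
There are at most $2^{m+1}$ values of $r$, and \eqref{eq:pyber} is $2^{O(m^2)}$.
By Theorem~\ref{thm:defect}, the logarithm of the number of groups $G$ with given $j$ and $k$ is therefore at most
\[
\frac{2a^3}{27}+\frac{j^3}{15}-c_0ka^2+O(m^2)
\leq\frac{2m^3}{27}-\frac{jm^2}{135}-c_0ka^2+O(m^2).
\]
Here we used $a^3\leq a(m+1)^2$, $j^3\leq j(m+1)^2$ and $2/27-1/15=1/135$.
There are $O(m^2)$ pairs $(j,k)$.
Outside a negligible family, it follows first that $j$ is bounded by an absolute constant, so that $a\geq m/2$, and then that $k$ is bounded too.
By Lemma~\ref{lem:root-subgroup}, $G$ then contains a root of bounded index.
Subgroups of roots are roots, so its core is a normal root $N$ whose index is at most an absolute constant $L$.

The group $G$ is determined by $N$, the quotient $G/N$, the automorphisms of $N$ induced by a transversal, and the factor set of that transversal.
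As $|N|\leq2^m$ and $|\Aut(N)|\leq2^{m^2}$, each $N$ arises from at most $2^{(L+1)m^2}$ groups $G$ when $m$ is large.

The number of roots of type $(d,s)$, where $d+s\leq m$, is at most $2^{sD_d}$, and
\[
sD_d\leq\frac{sd^2}2+m^2\leq\frac{2m^3}{27}+m^2.
\]
If $d<m/4$ or $s<m/4$, then $sd^2/2\leq9m^3/128$.
Since $9/128<2/27$, these types give a negligible family of groups $G$.
For the other types, take $K$ from Lemma~\ref{lem:rigid} with $C=L+4$.
The roots that are not $K$-rigid then give at most $(m+1)^22^{2m^3/27-2m^2}$ groups $G$, which is again a negligible family.
\end{proof}

\subsection{Central extensions}\label{subsec:central}

\begin{lemma}\label{lem:central}
Let $N$ be a normal subgroup of index at most $L$ in a finite group $G$, and suppose that $N$ is a $K$-rigid root of type $(d,s)$.
Then $G$ has a central elementary abelian $2$-subgroup $Z$ such that
\[
G/Z=E\times Y,
\]
where $E$ is an elementary abelian $2$-group, and $|Y|$, $d-\dim E$ and $s-\dim Z$ are bounded above in terms of $K$ and $L$.
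\end{lemma}
\begin{proof}
Put $W=N^2$ and $V=N/W$.
Conjugation by an element of $G$ induces a pair in the stabilizer of the quadratic map of $N$, and $N$ acts trivially on $V$ and $W$.
The fixed spaces of $G$ on $V$ and $W$ therefore have codimension at most $KL$.
Denote them by $B/W$ and $Z$.
Then $Z$ is central, $B$ is normal of bounded index, and $[B,G]\leq W$.
For $b\in B$ and $g\in G$ we have $b^g\in bW$, and so $(b^2)^g=b^2$.
Hence $b^2\in Z$, and $B/Z$ is elementary abelian.

For each $g\in G$, the map $bZ\mapsto[b,g]Z$ is a homomorphism from $B/Z$ to the group $W/Z$ of bounded order.
Let $T$ be the intersection of the kernels as $g$ runs over a transversal of $B$ in $G$.
Then $T$ is an elementary abelian central subgroup of bounded index in $G/Z$.
Let $Y$ be generated by a transversal of $T$ in $G/Z$.
By Schreier's lemma, $T\cap Y$ has a bounded number of generators, so $T\cap Y$ and $Y$ have bounded order.
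If $E$ is a complement to $T\cap Y$ in $T$, then $G/Z=E\times Y$.
Finally, $|E||Y|\geq|N:W|=2^d$.
\end{proof}

\begin{lemma}\label{lem:central-count}
Fix a finite group $Y$, and let $|Y:Y^2|=2^t$.
Let $E$ and $Z$ be elementary abelian of orders $2^e$ and $2^s$, where $m/5\leq e,s\leq m$.
Then at most $2^{\lambda(e+t+s)+O(m)}$ groups are central extensions of $E\times Y$ by $Z$.
The implied constant depends only on $|Y|$.
\end{lemma}
\begin{proof}
Let $G_E$ and $G_Y$ be the preimages of $E$ and $Y$ in such a group $G$.
Then $G=G_EG_Y$, $G_E\cap G_Y=Z$ and $[G_E,G_Y]\leq Z$.
So $G$ is determined by three pieces of data: the quadratic map $E\to Z$ of $G_E$, a factor set $Y\times Y\to Z$ for $G_Y$, and the commutator map $E\times Y\to Z$.

By choosing bases of $E$ and $Z$, we may take the quadratic map from a fixed set of orbit representatives.
Corollary~\ref{cor:orbits} leaves at most $2^{\Lambda(e,s)+O(m)}$ choices.
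There are at most $2^{s|Y|^2}=2^{O(m)}$ factor sets.
The commutator map is bimultiplicative, so it is one of the $2^{est}$ elements of $\Hom(Y,\Hom(E,Z))$.
Since
\[
\Lambda(e,s)+est=\Lambda(e+t,s)+O(m),
\]
the result follows from Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Completion of the proofs}\label{subsec:completion}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:count}}]
Let $X(m)=F(2^{m+1}-1)-R(m)$.
Consider a group $G$ counted by $X(m)$, that is, a group of order less than $2^{m+1}$ which is not a root of order $2^m$.
Unless $G$ belongs to a negligible family, Proposition~\ref{prop:reduction} and Lemma~\ref{lem:central} make it a central extension as in Lemma~\ref{lem:central-count}, with $|Y|$ bounded by an absolute constant.
In the notation of that lemma,
\[
|G|=2^{e+t+s}|Y^2|<2^{m+1}.
\]
If $e+t+s\geq m$, this forces $Y^2=1$ and $|G|=2^m$.
Then $G^2\leq Z$, so $G$ is a root of order $2^m$, contrary to assumption.
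Therefore $e+t+s\leq m-1$.
There are $O(m^2)$ choices of $(e,s,Y)$, and $\lambda$ is increasing on $[4,\infty)$.
Lemma~\ref{lem:central-count} now gives
\[
X(m)\leq2^{\lambda(m-1)+O(m)}.
\]
Lemma~\ref{lem:lower} gives $R(m)\geq2^{\lambda(m)-O(m)}$.
The two reverse inequalities follow from $R(m)\leq X(m+1)$ and $X(m)\geq R(m-1)$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:main}}]
For $2^m\leq x<2^{m+1}$, Theorem~\ref{thm:count} gives
\[
R(m)\leq f(2^m)\leq F(x)\leq R(m)\bigl(1+2^{-\frac29m^2+O(m)}\bigr).
\]
This proves the first assertion.
It also shows that the roots of order $2^m$ form a proportion $1-O(2^{-cm^2})$ of the groups of order at most $x$.
At most $2^m$ of these roots are abelian, and all the others have class exactly two.
Since $2^m/R(m)=O(2^{-m^2})$, the second assertion follows.
\end{proof}

\end{document}
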